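# Fractional Brownian Motion and Wavelet Quantifiers of Laser Beam Wandering at Arbitrary Turbulence Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fractional Brownian motion (fBm) description of laser beam wandering is derived from the stochastic paraxial wave equation, without a weak-fluctuation or closure approximation. For frozen power-law turbulence, the time integral of the beam centroid equals an explicit fBm, with $H=5/6$ in the Kolmogorov case, plus a remainder whose variance is at most linear in time. The bound is sharp in order, and its constant does not depend on the turbulence strength, the wavelength or the beam. It follows that the wavelet Hurst exponent and the mean Normalized Total Wavelet Entropy have universal large-scale limits. Their leading corrections are proportional, so at those scales they are not complementary. The mean-intensity approximation for the wander is also shown to be asymptotically exact in strong Kolmogorov turbulence.

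## 1. Introduction

Wavelets separate a record into scales, which makes them a natural tool for signals produced by turbulence. Zunino, Pérez, Garavaglia and Rosso [1] applied them to the centroid of a laser spot. They adopted fBm as a model and measured a Hurst exponent and a mean Normalized Total Wavelet Entropy (NTWS). They concluded that the two quantifiers are complementary, because only the first distinguished the two coordinates.

The NTWS of an exact power law was later computed in closed form [2]. Further experiments gave an exponent close to $5/6$ for the cumulated centroid at the highest turbulence strengths [3]. This is the value proposed for the turbulent phase in [4]. It corresponds to the $-2/3$ low-frequency law of tilt spectra in weak-fluctuation theory [5].

Beyond weak fluctuations, the wander depends on the fourth moment of the field. Klyatskin and Kon [6] expressed the centroid through the intensity along the path. Explicit formulas have then relied on approximating that intensity, usually by its mean [6–8], or on formal asymptotics [9]. Time correlations of the channel have also been simulated [10]. The rigorous fourth-moment analysis of [11] concerns a scaling limit for media with integrable covariance. We know of no earlier proof of the fBm law for the wander, and of no error bound uniform in the turbulence strength.

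This work supplies both. Let $v$ be the wind speed and $W$ the long-term beam radius.

* The integrated centroid is an fBm up to a relative mean square error $C(W/vt)^{2H-1}$, where $C$ depends only on $H$ (Theorem 1).
* In strong Kolmogorov turbulence the centroid is asymptotically Gaussian, with an explicit variance (Theorem 2).
* The two quantifiers of [1], and the direction dependence of the Hurst exponent, are determined at large scales (Theorem 3).

The main new ingredient is a bound, uniform in all parameters, on the time that a pair of rays spends at small separation (Proposition 1).

## 2. Fractional Brownian motion

An fBm of exponent $H$ is a centered Gaussian process with stationary increments and variance proportional to $|t|^{2H}$ [12]. For $H>1/2$ its generalized derivative is a stationary noise with covariance proportional to $|t|^{2H-2}$. Throughout,

$$\tfrac12<H<1,\qquad \alpha=2H\in(1,2),\qquad \beta=2-\alpha\in(0,1).$$

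The letters $C$ and $c$ denote positive constants that depend only on $H$, unless stated otherwise.

## 3. Time-Frequency Analysis

### 3.1 Wavelet energy

Let $\psi\in L^1\cap L^2$ be a real wavelet of unit $L^2$ norm, such as the cubic spline of [1], and let $\rho$ be its autocorrelation. The coefficients of a signal $X_i$ at scale $T$ are $T^{-1/2}\int X_i(t)\psi(t/T-n)\,dt$. If $X_i$ is centered and stationary with covariance $R_{ii}$, their mean square is

$$\mathcal E_i(T)=\int R_{ii}(t)\,\rho(t/T)\,dt. \tag{1}$$

For a mixing signal, the empirical energies converge almost surely to (1) as the record grows.

### 3.2 Hurst exponent and wavelet entropy

Take $N\ge2$ scales $2^jT$, $j=0,\dots,N-1$. Define $\hat H_i$ so that $2\hat H_i-1$ is the least-squares slope of $\log_2\mathcal E_i(2^jT)$ against $j$. This is the wavelet estimator [13] in the convention for a stationary noise. The mean NTWS, $\tilde S_i$, is the Shannon entropy of the normalized energies divided by $\ln N$.

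Energies proportional to $\lambda^j$, with $\lambda=2^{2H-1}$, give $\hat H_i=H$ and the entropy [2]

$$S_N(H)=\frac1{\ln N}\left[\ln\frac{\lambda^N-1}{\lambda-1}-\left(\frac{N\lambda^N}{\lambda^N-1}-\frac{\lambda}{\lambda-1}\right)\ln\lambda\right]. \tag{2}$$

## 4. Propagation Setup

### 4.1 The model

A beam of wavenumber $k$ travels a distance $L$. Its envelope obeys the paraxial equation in the Markov approximation,

$$du=\frac{i}{2k}\nabla^2u\,dz+ik\,u\circ dB(z,x),\qquad x\in\mathbb R^2. \tag{3}$$

The centered Gaussian field $B$ is Brownian in $z$. Its transverse structure function per unit length is

$$D(r)=\sigma^2|r|^\alpha=\int2(1-\cos q\cdot r)\,\Phi(q)\,dq,\qquad \Phi(q)=c_H\sigma^2|q|^{-2-\alpha}.$$

Kolmogorov turbulence has $H=5/6$, $\sigma^2\approx2.91\,C_n^2$ and $c_H\sigma^2\approx2\pi(0.033)\,C_n^2$.

The medium is frozen and moves transversally with speed $v>0$. In its frame the source is at $a=vte$ at time $t$, where $e$ is a unit vector. Let $u_a$ solve (3) with initial value $u_0(x-a)$, and put $I_a(z,x)=|u_a(z,a+x)|^2$. The centroid and its integral are

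$$X(t)=\int x\,I_{vte}(L,x)\,dx,\qquad Y(t)=\int_0^tX(s)\,ds.$$

The indices $\parallel$ and $\perp$ denote components along and across $e$.

The source $u_0$ is any Schwartz function with unit power, zero mean position and zero mean direction. Set $w_0=\|xu_0\|_2$, $\theta_0=\|\nabla u_0\|_2/k$ and

$$W=w_0+L\theta_0+W_T,\qquad W_T=(\sigma^2k^{2-\alpha}L^{\alpha+1})^{1/\alpha}.$$

Here $W_T$ is the turbulent spreading.

Let $\ell=(k^3\sigma^2)^{-1/(\alpha+2)}$. Measuring $x$ in units of $\ell$ and $z$ in units of $k\ell^2$ gives $k=\sigma=1$. All proofs use these units, while the theorems are stated in physical ones.

### 4.2 Removal of the cutoffs

Let $B^n$ be the smooth stationary field formed by the modes $4^{-n}\le|q|\le2^n$ of $B$. Write $\Phi_n$ and $D_n$ for its spectrum and structure function. For $B^n$, Eq. (3) has a unique solution $u^n$, which conserves power [14].

The closed second-moment equation says that the mean Wigner function of $u^n$ is transported freely, while the momentum makes jumps with Lévy measure $\Phi_n$. Hence, uniformly in $n$ and $z\le L$,

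$$\mathbb E\langle u^n,|\nabla|u^n\rangle=O(1),\qquad \mathbb E\!\int|x|^\gamma|u^n|^2=O(1)\ \ (0<\gamma<\alpha),\qquad \mathbb E\!\int|x|^2|u^n|^2=O(2^{\beta n}). \tag{4}$$

As in [15], remove the phase on the axis by setting $\tilde u^n=e^{-iB^n(z,0)}u^n$. We have $0\le D_{n+1}-D_n\le C(2^{-\alpha n}+4^{-\beta n}|x|^2)$. Itô's formula and (4) then give

$$\frac{d}{dz}\mathbb E\|\tilde u^{n+1}-\tilde u^n\|_2^2=\operatorname{Re}\mathbb E\langle\tilde u^n,(D_{n+1}-D_n)\tilde u^{n+1}\rangle=O(2^{-\alpha n}+2^{-\beta n}).$$

So $\tilde u^n$ converges in mean square, and its limit is what we mean by the solution of (3).

Write $\hat I_a(z,q)=\int e^{iq\cdot x}I_a\,dx$, and let $m_0$ be the same transform in vacuum. The second-moment equation also gives

$$m(z,q):=\mathbb E\hat I_a=m_0(z,q)\,e^{-\vartheta(z,q)/2},\qquad \vartheta(z,q)=\frac{|q|^\alpha z^{\alpha+1}}{\alpha+1}, \tag{5}$$

and $\int|x|\,\mathbb EI_a\,dx\le CW$.

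### 4.3 The centroid

Let $\hat B$ be the spectral noise of $B$, with control measure $dz\,\Phi(q)\,dq$. Ehrenfest's identity, used in this setting in [6], reads

$$X(t)=\int_0^L(L-z)\int iq\,e^{iq\cdot a}\,\hat I_a(z,q)\,\hat B(dz,dq),\qquad a=vte. \tag{6}$$

With cutoffs it follows from Itô's formula for the mean position and momentum. The left side passes to the limit by (4) with $\gamma>1$.

For the right side we use Kato's inequality in the plane [16], which states that $\int|u(x)|^2|x-y|^{-1}dx\le C\langle u,|\nabla|u\rangle$ for all $y$. With (4), it bounds $\mathbb E\int|q|^{-1}|\hat I^n_a|^2dq$ uniformly in $n$. The modes $|q|>q_0$ therefore contribute $O(q_0^{1-\alpha})$ to the variance. On $|q|\le q_0$ dominated convergence applies. Thus (6) holds in mean square.

The process $X$ is centered and stationary. It is mixing, because it is a functional of the translates of a Gaussian noise with absolutely continuous spectrum.

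Two Gaussian processes are obtained from (6).

* Replacing $\hat I_a$ by $m$ gives the *mean-intensity approximation* $\bar X$. By the Itô isometry, $X-\bar X$ is orthogonal to every linear functional of $B$.
* Replacing $\hat I_a$ by $1$ and integrating over $[0,t]$ gives a process $Z(t)$, which involves neither the beam nor the wavelength.

Their covariances are expressed through

$$G(r)=\int q\otimes q\,\Phi(q)\,e^{iq\cdot r}dq=\tfrac12\nabla\nabla D(r)=H\sigma^2|r|^{-\beta}\left(\mathrm{Id}-\beta\,\frac{r\otimes r}{|r|^2}\right).$$

The derivative of $Z$ has covariance $R_*(t)=\frac{L^3}{3}G(vte)$. Hence $Z_\parallel$ and $Z_\perp$ are independent fBms of exponent $H$, with

$$\mathbb EZ_\parallel(t)^2=(2H-1)\,\mathbb EZ_\perp(t)^2=\tfrac13\sigma^2L^3v^{-\beta}|t|^{2H}. \tag{7}$$

## 5. Relative Motion of Two Beams

### 5.1 A jump process

Let $(r_z,p_z)\in\mathbb R^2\times\mathbb R^2$ be the Markov process in which $dr=p\,dz$ and $p$ jumps to $p+q$ at rate

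$$\nu(r,q)\,dq=2(1-\cos q\cdot r)\,\Phi(q)\,dq.$$

The total rate is $|r|^\alpha$. The kernel is even in $q$, and $\nu\le\min(4,|q|^2|r|^2)\,\Phi$.

Jumps larger than $s$ occur at rate at most $Cs^{-\alpha}$. The smaller ones form a martingale of variance at most $CLs^{2-\alpha}$ on $[0,L]$. Doob's inequality gives

$$\mathbb P\Big(\sup_{z\le L}|p_z-p_0|>s\Big)\le CLs^{-\alpha}. \tag{8}$$

Applied up to the exit of $r$ from a large ball, this also excludes explosion.

We compare $r_z$ with $\bar r_z=r_0+zp_0+\zeta_z$. Here $\zeta_z$ is an independent isotropic stable vector with $\mathbb Ee^{iq\cdot\zeta_z}=e^{-\vartheta(z,q)}$.

Let $(\xi,\eta)$ have the probability density

$$Q_0(r,p)=(2\pi)^{-2}\left|\int u_0(y+r/2)\,u_0^*(y-r/2)\,e^{-ip\cdot y}dy\right|^2\le(2\pi)^{-2}.$$

Its marginals are the laws of the difference of two independent positions, and of two independent momenta, of the source. Thus $\mathbb E(|\xi|+L|\eta|)\le CW$.

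The next lemma is a two-time version of the classical transport form of the fourth-moment equation [11,17].

**Lemma 1.** *Start from $(r_0,p_0)=(vte+\xi,\eta)$. The covariance matrices of $X$ and $\bar X$ are*

$$R(t)=\int_0^L(L-z)^2\,\mathbb EG(r_z)\,dz,\qquad \bar R(t)=\int_0^L(L-z)^2\,\mathbb EG(\bar r_z)\,dz. \tag{9}$$

*Proof.* With cutoffs, put $A(z,r,p)=\int u^n_a(y+r/2)\,u^{n}(y-r/2)^*e^{-ip\cdot y}dy$, where $u^n$ is the beam launched at the origin. Itô's formula gives

$$dA=-\big(p\cdot\nabla_rA+\tfrac12D_n(r)A\big)dz-2\int\sin(q\cdot r/2)\,A(z,r,p-q)\,\hat B^n(dz,dq).$$

Therefore $Q=(2\pi)^{-2}\mathbb E|A|^2$ is a bounded solution of

$$\partial_zQ+p\cdot\nabla_rQ=\int4\sin^2(q\cdot r/2)\,\Phi_n(q)\,[Q(z,r,p-q)-Q(z,r,p)]\,dq,$$

with initial value $Q_0(r-a,p)$. This is the forward equation of the jump process with cutoffs. Its rates are bounded, so Duhamel's formula gives uniqueness.

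By Plancherel's theorem, $\int Q\,dp$ is the density of $a+x-y$ under $\mathbb E[I^n_a(z,x)I^n_0(z,y)]\,dx\,dy$. The rate $D-D_n$ of the omitted jumps tends to zero locally uniformly. By (8), the processes can be coupled to agree on $[0,L]$ with probability tending to one. So the identity of laws holds without cutoffs.

The Itô isometry in (6) and Parseval's formula now give $R$. The integrals converge absolutely by Kato's inequality. The formula for $\bar R$ follows in the same way from (5), since $|m_0|^2$ is the characteristic function of $\xi+z\eta$. ∎

### 5.2 Time spent at small separation

Fix a deterministic starting point with $r_0\neq0$, and define

$$\mu(f)=\mathbb E\int_0^Lf(r_z)\,dz,\qquad \bar\mu(f)=\mathbb E\int_0^Lf(\bar r_z)\,dz,\qquad U=\mu(|r|^{-\beta}),\qquad \bar U=\bar\mu(|r|^{-\beta}).$$

We use the test functions $f_M(r)=|r|^{-\beta}\mathbf 1_{|r|\le M}$, with $M\ge1$, and $g_d(r)=e^{-|r|^2/d^2}$. The contribution of one flight between jumps is at most

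$$Jf(r,p)=\int_0^L\exp\Big(-\int_0^s|r+s'p|^\alpha ds'\Big)f(r+sp)\,ds.$$

**Lemma 2.** *With $C_M$ depending only on $M$ and $H$,*

$$Jf_M(r,p)\le C\min\big(L|r|^{-\beta},\ |r|^{-2},\ M^{1-\beta}/|p|\big), \tag{10}$$

$$\mu(f_M)\le Jf_M(r_0,p_0)+C_M\,\mu\big((1+|r|)^{-1}\big). \tag{11}$$

*In particular, $U<\infty$.*

*Proof.* We have $|r+sp|\ge\big||r|-s|p|\big|$. The averages of $|1-y|^{-\beta}$ over intervals $[0,b]$ are bounded above uniformly in $b$, and those of $|1-y|^\alpha$ are bounded below. Hence, for all $l>0$ and all $p$,

$$\int_0^l|r+sp|^{-\beta}ds\le Cl|r|^{-\beta},\qquad \int_0^l|r+sp|^\alpha ds\ge cl|r|^\alpha. \tag{12}$$

The exponential in $J$ is thus at most $e^{-cs|r|^\alpha}$. Writing this as a mixture of indicators of intervals $[0,l]$, we obtain

$$\int_0^lf(r+sp)\,ds\le lF\ \text{ for all }l\quad\Longrightarrow\quad Jf\le CF|r|^{-\alpha}. \tag{13}$$

The first two bounds in (10) follow, since $\alpha+\beta=2$. The third holds because the integral of $f_M$ along any line, with respect to length, is at most $CM^{1-\beta}$.

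Now split the path at its jumps. The Markov property and the compensation formula give

$$\mu(f_M)\le Jf_M(r_0,p_0)+\mathbb E\int_0^L\Psi(r_z,p_z)\,dz,\qquad \Psi(r,p)=\int\nu(r,q)\,Jf_M(r,p+q)\,dq.$$

Suppose $|r|\ge2M$. A flight with velocity $p'$ reaches the ball of radius $M$ within time $l$ only if $l|p'|\ge|r|/2$. So (13) applies with $F=CM^{1-\beta}/|r|$, and $\Psi\le CM^{1-\beta}/|r|$.

Suppose $|r|<2M$. By (10), the region $|p+q|>1$ contributes at most $CM^{1-\beta}|r|^\alpha$ to $\Psi$. The remaining region contributes at most

$$C|r|^{-2}\int_{|p+q|\le1}|r|^2|q|^{-\alpha}dq\le C.$$

This proves (11). Finally, $U\le\mu(f_1)+L<\infty$. ∎

**Lemma 3.** *With $\delta=\beta/(\alpha+1)$, we have $|\mu(g_d)-\bar\mu(g_d)|\le Cd^{-\delta}U$ for all $d>0$.*

*Proof.* Put $K(r,y)=\frac12\big(|r+y|^\alpha+|r-y|^\alpha\big)-|r|^\alpha$. The product formula for cosines gives

$$\int\nu(r,q)(e^{iq\cdot y}-1)\,dq=K(r,y)-|y|^\alpha.$$

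The left side is bounded by $2|y|^\alpha$ uniformly in $r$, so Dynkin's formula applies to

$$z'\mapsto e^{-\vartheta(z-z',\kappa)}\,\mathbb Ee^{i\kappa\cdot(r_{z'}+(z-z')p_{z'})}.$$

Integrating its derivative over $[0,z]$ yields

$$\mathbb Ee^{i\kappa\cdot r_z}-\mathbb Ee^{i\kappa\cdot\bar r_z}=\int_0^ze^{-\vartheta(s,\kappa)}\,\mathbb E\big[K(r_{z-s},s\kappa)\,e^{i\kappa\cdot(r_{z-s}+sp_{z-s})}\big]ds.$$

Moreover, $|K(r,y)|\le C|y|^2|r|^{-\beta}$. This follows from Taylor's formula if $|y|\le|r|/2$, and from $|K|\le C|y|^\alpha$ otherwise. The modulus of the difference, integrated over $z\le L$, is therefore at most

$$CU\int_0^\infty s^2|\kappa|^2e^{-\vartheta(s,\kappa)}ds=C'U|\kappa|^\delta.$$

To finish, average over the Gaussian law of $\kappa$ whose characteristic function is $g_d$. ∎

**Proposition 1.** *For each $\varepsilon>0$ there are $M$, $d$ and $C_\varepsilon$, depending only on $\varepsilon$ and $H$, such that*

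$$U\le(1+\varepsilon)\bar U+C_\varepsilon\big[Jf_M(r_0,p_0)+\bar\mu(g_d)\big]. \tag{14}$$

*Consequently, for all $L$, $p_0$ and $r_0\ne0$,*

$$\mathbb E\int_0^L|r_z|^{-\beta}dz\le CL|r_0|^{-\beta}. \tag{15}$$

*Proof.* Fix $\varepsilon'<1/4$. The function

$$h_b=\frac{2}{\Gamma(\beta/2)}\int_b^\infty g_s\,s^{-\beta-1}ds$$

satisfies $h_b\le|r|^{-\beta}$, and $|r|^\beta h_b(r)\to1$ as $|r|\to\infty$. We make three choices in order.

1. Lemma 3 gives $\mu(h_b)\le\bar U+Cb^{-\beta-\delta}U$. Choose $b$ so that the last term is at most $\varepsilon'U$.
2. Choose $M$ so that $|r|^{-\beta}\le h_b+f_M+\varepsilon'|r|^{-\beta}$ everywhere.
3. Since $\beta<1$, every large $d$ satisfies $C_M(1+|r|)^{-1}\le\varepsilon'|r|^{-\beta}+3C_Mg_d$. Choose $d$ so large that Lemma 3 also gives $3C_M\mu(g_d)\le3C_M\bar\mu(g_d)+\varepsilon'U$.

Combining these with (11),

$$U\le\bar U+4\varepsilon'U+Jf_M(r_0,p_0)+3C_M\bar\mu(g_d).$$

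Since $U$ is finite, (14) follows for small $\varepsilon'$.

For (15), take $\varepsilon=1$. Then $\bar\mu(g_d)\le d^\beta\bar U$, and $Jf_M\le CL|r_0|^{-\beta}$ by (10). Because $\beta<1$, the average of $|y+\zeta|^{-\beta}$ over any circle $|\zeta|=\text{const}$ is at most $C|y|^{-\beta}$. The isotropy of $\zeta_z$ and (12) then give $\bar U\le CL|r_0|^{-\beta}$. ∎

## 6. Results and discussion

### 6.1 The fractional Brownian law

**Theorem 1.** *For every turbulence strength, wavenumber, path length and source,*

$$\int_{\mathbb R}|R(t)-R_*(t)|\,dt\le C\,\frac{\sigma^2L^3W^{2H-1}}{v}, \tag{16}$$

$$\mathbb E|Y(t)-Z(t)|^2\le C\,\frac{\sigma^2L^3W^{2H-1}}{v}\,t\qquad(t\ge0). \tag{17}$$

*Hence $T^{-H}Y(T\,\cdot)$ converges in law in $C([0,1];\mathbb R^2)$ to the fBm $Z$ as $T\to\infty$. Conversely,*

$$\liminf_{t\to\infty}\ t^{-1}\,\mathbb E|Y(t)-Z(t)|^2\ge c\,\frac{\sigma^2L^3W_T^{2H-1}}{v}. \tag{18}$$

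The order $t$ in (17) is thus always sharp. The dependence on all the parameters is sharp whenever $W_T$ is comparable to $W$.

*Proof.* Start first from a fixed $(r_0,p_0)$. Let $\varrho=\sup_{z\le L}|r_z-r_0|$. By (8) and $\alpha>1$, we have $\mathbb E\varrho\le C(L|p_0|+W_T)$. Let $\tau$ be the first $z$ with $|r_z-r_0|=|r_0|/2$.

Before $\tau$, we have $|G(r_z)-G(r_0)|\le C|r_0|^{-\beta-1}\varrho$. At $\tau$, we have $|r_\tau|\ge|r_0|/2$. By the strong Markov property and (15), the rest of the path contributes at most $CL|r_0|^{-\beta}\,\mathbb P(\tau\le L)$. Also $\mathbb P(\tau\le L)\le2\,\mathbb E\varrho/|r_0|$. Together with (15) itself, this gives

$$\int_0^L\mathbb E|G(r_z)-G(r_0)|\,dz\le CL|r_0|^{-\beta}\min\Big(1,\frac{L|p_0|+W_T}{|r_0|}\Big). \tag{19}$$

Next, for $y\in\mathbb R^2$ and $s_0\ge0$,

$$\int_{|s|>s_0}|G(se+y)-G(se)|\,ds\le C\min\big(|y|^{1-\beta},\,|y|s_0^{-\beta}\big). \tag{20}$$

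Indeed, on $|s|\le2|y|$ the two singularities are separately integrable, and elsewhere the integrand is at most $C|y||s|^{-1-\beta}$.

Put $r_0=se+\xi$, $p_0=\eta$ and $w=|\xi|+L|\eta|+W_T$. The same splitting shows that the right side of (19), integrated over $|s|>s_0$, is at most $CL\min(w^{1-\beta},ws_0^{-\beta})$. Add (20) with $y=\xi$, and average over $(\xi,\eta)$ using $\mathbb Ew\le CW$ and Jensen's inequality. By (9),

$$\int_{v|t|>s_0}|R(t)-R_*(t)|\,dt\le\frac{CL^3}{v}\min\big(W^{1-\beta},\,Ws_0^{-\beta}\big). \tag{21}$$

Since $1-\beta=2H-1$, the case $s_0=0$ is (16).

By (20) alone, (21) also holds with $R$ replaced by $\bar R$. It holds as well for the cross-covariance of $X$ with the derivative of $Z$,

$$R^\times(t)=\int_0^L(L-z)^2\int G(vte+x)\,\mathbb EI_0(z,x)\,dx\,dz.$$

Now (17) follows from

$$\mathbb E|Y(t)-Z(t)|^2=\int_0^t\!\!\int_0^t\operatorname{tr}\big[(R-R_*)-2(R^\times-R_*)\big](s-s')\,ds\,ds'.$$

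The finite-dimensional distributions converge by (17) and the self-similarity of $Z$. Furthermore, $\mathbb E|Y(t)|^2=O(t^{2H})$ for all $t$: use (17) for $t\ge1$ and stationarity for $t\le1$. As $2H>1$, Kolmogorov's criterion gives tightness.

For the lower bound, the orthogonality of $X-\bar X$ gives

$$\mathbb E|Y(t)-Z(t)|^2\ge\int_0^L(L-z)^2\int|q|^2\Phi(q)\,|1-m|^2\,\Big|\int_0^te^{iq_\parallel vs}ds\Big|^2dq\,dz.$$

Substitute $q_\parallel=y/(vt)$ and apply Fatou's lemma. By (5), $|1-m|\ge c$ when $z\ge L/2$ and $|q_\perp|\ge1/W_T$. The limit inferior in (18) is therefore at least $cL^3v^{-1}\int_{1/W_T}^\infty q^{-\alpha}dq$, as claimed. ∎

By (16), the power spectrum of each coordinate is an exact $|\omega|^{1-2H}$ law plus a bounded continuous function. The $-2/3$ law of weak Kolmogorov turbulence therefore survives arbitrarily strong scintillation, at frequencies $|\omega|\ll v/W$.

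### 6.2 Strong turbulence

**Theorem 2.** *Let $\Lambda=(L/k\ell^2)(W/\ell)^{-\beta}$. For every $\varepsilon>0$,*

$$\mathbb E|X-\bar X|^2\le(\varepsilon+C_\varepsilon/\Lambda)\,\mathbb E|\bar X|^2, \tag{22}$$

*where $C_\varepsilon$ depends only on $\varepsilon$ and $H$. Suppose $H>1/\sqrt2$, and let $\sigma\to\infty$ with $k$, $L$ and $u_0$ fixed. Then $\mathbb E|X-\bar X|^2/\mathbb E|\bar X|^2\to0$, so the normalized centroid is asymptotically Gaussian, and*

$$\mathbb E|X|^2\sim\frac{2\pi c_H}{\alpha}\,\Gamma\!\Big(\frac\beta\alpha\Big)(\alpha+1)^{\beta/\alpha}\,\sigma^2L^3W_T^{-\beta}\int_0^1(1-s)^2s^{-\beta(\alpha+1)/\alpha}ds. \tag{23}$$

*Proof.* Average (14) over $(r_0,p_0)=(\xi,\eta)$. By (10), $Jf_M\le C_M$ outside the cell $\{|r|\le1,\ |p|\le1\}$. Inside the cell, $Jf_M\le C_M/|p|$, which is integrable, and $Q_0\le(2\pi)^{-2}$. Hence $\mathbb EJf_M(\xi,\eta)\le C_M$.

The density of $\zeta_z$ is at most $Cz^{-2-2/\alpha}$, so $\bar\mu(g_d)$ is bounded independently of $L$. After averaging, we thus have $U\le(1+\varepsilon)\bar U+C_\varepsilon$ for every path length.

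Now use $(L-z)^2=\int_z^L2(L-L')\,dL'$ and $\operatorname{tr}G=2H^2|r|^{-\beta}$ in (9). By orthogonality,

$$\mathbb E|X-\bar X|^2=\mathbb E|X|^2-\mathbb E|\bar X|^2\le\varepsilon\,\mathbb E|\bar X|^2+C_\varepsilon L^2.$$

Jensen's inequality gives $\mathbb E|\bar X|^2\ge cL^3W^{-\beta}=cL^2\Lambda$. This proves (22).

As $\sigma\to\infty$, we have $W/W_T\to1$ and $L/k\ell^2\to\infty$. So $\Lambda\sim(L/k\ell^2)^{(\alpha^2-2)/\alpha}$, which diverges when $H>1/\sqrt2$. Finally,

$$\mathbb E|\bar X|^2=\int_0^L(L-z)^2\int|q|^2\Phi(q)\,|m_0|^2e^{-\vartheta}\,dq\,dz.$$

Substitute $z=Ls$ and $q=q'/W_T$. Then $|m_0|\le1$ and $m_0\to1$. Dominated convergence gives (23), whose integral is finite because $\alpha^2>2$. ∎

For Kolmogorov turbulence, (23) reads

$$\mathbb E|X|^2\sim4.2\,C_n^{8/5}k^{-1/15}L^{37/15},$$

with the coefficient rounded. These exponents were predicted by closure arguments [6,8]. Theorem 2 proves them and identifies the constant.

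### 6.3 The wavelet quantifiers

Put

$$\mathcal A_\perp=\frac H3\,\sigma^2L^3v^{-\beta}\int|s|^{-\beta}\rho(s)\,ds,\qquad \mathcal A_\parallel=(2H-1)\mathcal A_\perp,\qquad b_i=\int(R-R_*)_{ii}\,dt.$$

The integral in $\mathcal A_\perp$ is positive, because $|s|^{-\beta}$ has a positive Fourier transform.

**Theorem 3.** *Let $i\in\{\parallel,\perp\}$. Here constants may also depend on $\psi$ and $N$.*

***a.*** *If $vT\ge CW$, then*

$$\left|\frac{\mathcal E_i(T)}{\mathcal A_iT^{2H-1}}-1\right|+|\hat H_i-H|+|\tilde S_i-S_N(H)|\le C\Big(\frac W{vT}\Big)^{2H-1}.$$

***b.*** *There are $\gamma_1,\gamma_2>0$, depending only on $H$ and $N$, such that as $T\to\infty$*

$$\hat H_i=H-\gamma_1\frac{b_i}{\mathcal A_i}T^{1-2H}+o(T^{1-2H}),\qquad \tilde S_i=S_N(H)+\gamma_2\frac{b_i}{\mathcal A_i}T^{1-2H}+o(T^{1-2H}).$$

***c.*** *In all cases $b_\parallel\ge0$. If $H>1/\sqrt2$ and $\sigma$ is large enough, with $k$, $L$ and $u_0$ fixed, then $b_\perp<0$. In that case $\hat H_\perp>\max(H,\hat H_\parallel)$ for all large $T$.*

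*Proof.* By (1),

$$\mathcal E_i(T)=\mathcal A_iT^{2H-1}+\int(R-R_*)_{ii}(t)\,\rho(t/T)\,dt.$$

Since $|\rho|\le1$, the estimate for the energy follows from (16). Both quantifiers are smooth, scale-invariant functions of the $N$ energies, which proves **a**.

The last integral tends to $b_i$ by dominated convergence. The relative perturbation at level $j$ is therefore $\lambda^{-j}(b_i/\mathcal A_i)T^{1-2H}+o(T^{1-2H})$. Differentiating the slope and the entropy gives **b**, with

$$\gamma_1=-\frac{\operatorname{Cov}_0(j,\lambda^{-j})}{2\ln2\,\operatorname{Var}_0(j)},\qquad \gamma_2=-\frac{\ln\lambda}{\ln N}\operatorname{Cov}_1(j,\lambda^{-j}).$$

The subscript $0$ refers to uniform weights, and $1$ to weights proportional to $\lambda^j$. Both covariances are negative, because $\lambda^{-j}$ decreases with $j$.

For **c**, write $b_i=\bar b_i+b_i'$, where $\bar b_i=\int(\bar R-R_*)_{ii}\,dt$ and $b_i'=\int(R-\bar R)_{ii}\,dt$. The function $R-\bar R$ is the covariance of $X-\bar X$ and is integrable. Hence $b_i'\ge0$.

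The Fourier transform of $(\bar R-R_*)_{ii}$ at $\omega\neq0$ is

$$-\frac{2\pi}v\int_0^L(L-z)^2\int q_i^2\,\Phi(q)\,(1-|m|^2)\,dq_\perp\,dz,\qquad q_\parallel=\omega/v.$$

Since $1-|m|^2\le C\min(1,W|q|)$, the inner integrand is dominated by the integrable function $C|q_\perp|^{-\alpha}\min(1,W|q_\perp|)$. Letting $\omega\to0$ gives $\bar b_\parallel=0$, so $b_\parallel\ge0$. As in the proof of (18), it also gives $\bar b_\perp\le-cL^3W_T^{1-\beta}/v$.

Finally, split the integral $b'_\perp$ at $v|t|=nW$, and use (21) for both $R$ and $\bar R$:

$$b'_\perp\le\frac{2nW}v\,\mathbb E|X-\bar X|^2+Cn^{-\beta}\,\frac{L^3W^{1-\beta}}v.$$

By Theorem 2, $\mathbb E|X-\bar X|^2=o(L^3W^{-\beta})$ as $\sigma\to\infty$, and $W/W_T\to1$. Taking first $n$ and then $\sigma$ large gives $b_\perp<0$. The last assertion follows from **b**. ∎

### 6.4 Discussion

Within the model of Sec. 4, these results modify the picture of [1] in three ways.

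First, the fBm is the *integral* of the centroid. The centroid itself is stationary. Its wavelet slope is $2H-1$, which would give the inadmissible exponent $-1/6$ if a Kolmogorov record were treated as an fBm. This agrees with the use of the cumulated series in [3].

Second, at large scales neither quantifier measures the strength of the turbulence. For the Kolmogorov spectrum and eight levels they tend to $5/6$ and $S_8(5/6)\approx0.80$. Their leading deviations obey

$$\tilde S_i-S_N(H)=-\frac{\gamma_2}{\gamma_1}(\hat H_i-H)+o(T^{1-2H}),$$

so to this order they carry the same information. Complementarity must come from higher-order terms, from scales $T\lesssim W/v$, or from effects outside the model. The strength appears instead in the amplitudes $\mathcal A_i$, which are exactly proportional to $C_n^2$.

Third, a fitted Hurst exponent can distinguish the two coordinates even in an isotropic medium. In strong turbulence it is lower along the flow, although both coordinates have the same limit. The lasting signature of the wind direction is the energy ratio $\mathcal A_\parallel/\mathcal A_\perp=2H-1$. This equals $2/3$ for Kolmogorov turbulence of any strength.

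The theorems assume a uniform path, frozen flow, an infinite outer scale and noiseless observation in continuous time. The convective path of [1] was not uniform, and no fit to those records is claimed. Extending Proposition 1 to height-dependent winds and to a finite outer scale would be the next step toward such a comparison.
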